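\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Lax}{\mathbb{L}\mathbf{ax}}
\newcommand{\Mod}{\mathbb{M}\mathbf{od}}
\newcommand{\VDbl}{\mathbf{VDblCat}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lto}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$\cr}}}
\newcommand{\tto}{\Rightarrow}

\title[Lax functors and exponentials by evaluation]{Lax functors and exponentials \\ of virtual double categories, by evaluation}
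\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18D15, 18M65, 18N10}

\begin{document}

\begin{abstract}
Arkor proved that every pseudo double category $\A$ is exponentiable among virtual double categories, and that Par\'e's virtual double category $\Lax(\A,\X)$ of lax functors is isomorphic to $\Mod(\X^\A)$. We give a short and elementary proof of both statements from a single equation, which says that evaluation preserves composition. We take this equation as the definition of composition in $\X^\A$. Associativity and the universal property follow without the appearance of any coherence isomorphism, and Par\'e's axioms are obtained by evaluating the axioms for monads and modules at opcartesian cells.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To formulate the Yoneda lemma for double categories, Par\'e~\cite{Par11} organised the lax functors between two pseudo double categories into a virtual double category. Its tight morphisms are transformations, its loose morphisms are modules, and its cells are multimodulations. The definition takes several pages. Arkor explained it by showing that it is the composite of two universal constructions: an exponential, followed by the construction $\Mod$ of monads and modules.

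\begin{theorem*}[{\cite[Theorems~3.9 and~6.2]{Ark25}}]
Let $\A$ be a pseudo double category and let $\X$ be a virtual double category. The exponential $\X^\A$ exists in the 2-category of virtual double categories, and $\Lax(\A,\X)\cong\Mod(\X^\A)$.
\end{theorem*}

The purpose of this paper is to prove this theorem using nothing beyond the definitions of the terms in its statement.

\subsection*{Composition by evaluation}

In~\cite{Ark25}, a cell of $\X^\A$ is a family indexed by the chains of loose morphisms of $\A$. A composite of such families must be corrected by a coherence isomorphism of $\A$. This correction has then to be carried through the verification of associativity and of the universal property, much of which is left to the reader. The two-dimensional universal property is deduced from a computation of copowers, which uses the cocompleteness of the 2-category of virtual double categories, together with a result of Blackwell, Kelly and Power~\cite{BKP89}. The objects of $\Mod(\X^\A)$ are identified by means of the embedding theorem of Dawson, Par\'e and Pronk~\cite{DPP06}, and the remaining data are compared with Par\'e's separately.

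We shall instead let a cell $\xi$ of $\X^\A$ act on \emph{every} cell $\alpha$ of $\A$ of the same arity, and define composition by
\[
\bigl((\xi_1,\ldots,\xi_m);\xi\bigr)\bigl((\alpha_1,\ldots,\alpha_m);\alpha\bigr)
=\bigl(\xi_1(\alpha_1),\ldots,\xi_m(\alpha_m)\bigr);\xi(\alpha).
\]
A one-line calculation (Lemma~\ref{composition}) shows that this is well defined. Associativity is then inherited from $\X$, and the universal property is the currying of functions. Substituting opcartesian cells for $\alpha_1,\ldots,\alpha_m,\alpha$ turns each axiom for $\Mod$ into the corresponding axiom of Par\'e's, coherence isomorphism included. This treats lax functors, transformations, modules and multimodulations at once, and also identifies their composites. None of the auxiliary results above is needed.

\subsection*{Relation to earlier work}

The closest argument is Pisani's, for multicategories~\cite[Proposition~2.8]{Pis14}. He describes the multimorphisms of an exponential as natural maps of hom-sets, composes them by decomposing their arguments, and lists the properties to be checked. That idea descends from the criterion of Giraud and Conduch\'e for exponentiability of functors~\cite{Gir64,Con72}, and we claim no originality for it. Our contribution is a complete proof of Arkor's theorem organised around it. Two things keep the proof short: a pseudo double category has canonical decompositions, so that independence of choices takes a single step; and a tight morphism may be treated as an empty row of cells, so that it needs no separate argument. The final correspondence between the two lists of axioms is the one found by Arkor.

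Exponentiability has since been studied in greater generality. Carlson and Thompson~\cite{CT26} characterise the exponentiable virtual double categories, using limit sketches and decompositions of cells indexed by trees. Blom, Loubaton and Ruit~\cite{BLR26} obtain an $\infty$-categorical characterisation, using Segal presheaves on a category of trees. Both include pseudo double categories as a special case. We neither use nor recover these characterisations.

\subsection{Outline}

Section~\ref{background} fixes notation and records the consequence of representability that we use. In Section~\ref{exponential} we construct $\X^\A$ and prove its universal property (Theorem~\ref{exponentiable}). In Section~\ref{lax} we recall $\Mod$ and $\Lax$ and prove the isomorphism (Theorem~\ref{main}). All structures are small relative to a fixed universe, and composition is written in diagrammatic order.

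\section{Virtual double categories and their rows}
\label{background}

\subsection{Virtual double categories}

We recall the definition in terms of rows of cells. These are the cells of the free strict double category of~\cite{DPP06}, and similar notation is used in~\cite[\S2]{CT26}.

\begin{definition}[\cite{Bur71,Lei04,CS10}]
A \emph{virtual double category} $\X$ has objects, tight morphisms $a\colon A\to B$, loose morphisms $p\colon A\lto B$, and cells, arranged as follows.
\begin{enumerate}
\item A \emph{chain} of length $n\ge0$ is a path $\vec p=(p_1,\ldots,p_n)$ of loose morphisms. It has a left end and a right end. A chain of length $0$ is an object.
\item An $n$-ary \emph{cell} $\alpha\colon\vec p\tto q$ has as source a chain of length $n$, and as target a loose morphism. It has two \emph{sides}, which are tight morphisms from the ends of $\vec p$ to the respective ends of $q$. It is \emph{globular} if its sides are identities.
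\item A \emph{row} of length $m\ge1$ is a list of $m$ cells, in which the right side of each is the left side of the next. A row of length $0$ is a tight morphism, which is both of its own sides. The source and target of a row are the chains obtained by concatenation, and its \emph{shape} is its list of arities. A row is \emph{unary} if all its cells are unary; in particular, tight morphisms are unary rows.
\item A chain or row is \emph{short} if its length is at most $1$. Thus a short chain is an object or a loose morphism, and a short row is a tight morphism or a cell.
\item For a row $R\colon\vec p\to\vec q$ and a short row $\alpha$ with source $\vec q$, there is a \emph{composite} $R;\alpha$. This is a short row from $\vec p$ to the target of $\alpha$, whose sides are the composites of those of $R$ and $\alpha$. To compose $R$ with a longer row, one cuts $R$ into consecutive pieces, one above each cell, and composes piece by piece.
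\end{enumerate}
Each object has an identity tight morphism, and each loose morphism has a globular identity cell. Chains and rows are required to form a category, with the rows of identities as its identities.
\end{definition}

The composites in (5) include those of two tight morphisms, and those of a tight morphism with a nullary cell. We write $\X_n$ for the category of chains of length $n$ and unary rows. Taking ends and sides gives two functors $\X_1\rightrightarrows\X_0$, and $\X_n=\X_1\times_{\X_0}\cdots\times_{\X_0}\X_1$ for $n\ge1$.

A \emph{functor} $H\colon\W\to\X$ maps the four sorts of data, preserving boundaries, identities and composites. A \emph{transformation} $\tau\colon H\tto K$ assigns to each short chain $w$ a unary row $\tau_w\colon Hw\to Kw$, the sides of the component at a loose morphism being the components at its ends. Extending $\tau$ to all chains by juxtaposition, we require that
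\[
H(\omega);\tau_{w'}=\tau_{\vec w};K(\omega)\qquad\text{for each short row }\omega\colon\vec w\to w'.
\]
This defines the 2-category $\VDbl$. A row in a product $\W\times\A$ is a pair of rows of the same shape.

\subsection{Pseudo double categories}

As in~\cite{Ark25}, we regard a pseudo double category as a virtual double category in which loose composites exist.

\begin{definition}[\cite{DPP06,CS10}]
A globular cell $\kappa\colon\vec p\tto q$ is \emph{opcartesian} if, for all adjoining chains $\vec x$ and $\vec y$, precomposition with the row $(1_{\vec x},\kappa,1_{\vec y})$ is a bijection from the cells with source $(\vec x,q,\vec y)$ to the cells with source $(\vec x,\vec p,\vec y)$. A \emph{pseudo double category} is a virtual double category with a chosen opcartesian cell $\kappa_{\vec p}\colon\vec p\tto{\odot}\vec p$ for each chain $\vec p$.
\end{definition}

We choose $\kappa_p=1_p$ for chains of length $1$, and write $I_A$ and $p\odot q$ for the nullary and binary composites. For a unary row $u\colon\vec p\to\vec q$, the unary cell ${\odot}u$ is defined by $u;\kappa_{\vec q}=\kappa_{\vec p};{\odot}u$.

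From now on, $\A$ is a pseudo double category. Let $\sigma=(n_1,\ldots,n_m)$ be a shape and let $\vec p$ be a chain in $\A$ of length $n_1+\cdots+n_m$. Cutting $\vec p$ into blocks $\vec p^{\,1},\ldots,\vec p^{\,m}$ of these lengths, we obtain a row
\[
\kappa^\sigma_{\vec p}:=(\kappa_{\vec p^{\,1}},\ldots,\kappa_{\vec p^{\,m}})\colon\vec p\to{\odot^\sigma}\vec p.
\]
When $m=0$, this is to be read as the identity tight morphism. The following is standard (cf.~\cite{Her00}).

\begin{lemma}
\label{factor}
Let $\sigma$ and $\vec p$ be as above.
\begin{enumerate}
\item Every cell with source $\vec p$ is $\kappa^\sigma_{\vec p};\alpha$ for a unique cell $\alpha$. When $m=0$, the same holds for tight morphisms.
\item Every row of shape $\sigma$ with source $\vec p$ is $\kappa^\sigma_{\vec p};u$ for a unary row $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are trivial for $m=0$. Otherwise, $\kappa^\sigma_{\vec p}$ is a composite of $m$ rows of the form $(1,\kappa,1)$, which gives (1). For (2), factor each cell of the row through its opcartesian cell. The factors have the same sides as the original cells, so they form a row.
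\end{proof}

By (1), the cell $\kappa^\sigma_{\vec p};\kappa_{\odot^\sigma\vec p}$ is universal among cells with source $\vec p$, as is $\kappa_{\vec p}$. Hence there is a unique unary cell $c^\sigma_{\vec p}\colon{\odot}({\odot^\sigma}\vec p)\tto{\odot}\vec p$, necessarily globular and invertible, such that
\begin{equation}
\label{coherence}
\kappa^\sigma_{\vec p};\kappa_{\odot^\sigma\vec p};c^\sigma_{\vec p}=\kappa_{\vec p}.
\end{equation}
These are the \emph{coherence isomorphisms} of $\A$. In the traditional presentation of a pseudo double category, the unitors are $c^{(0,1)}$ and $c^{(1,0)}$, and the associator is $c^{(2,1)};(c^{(1,2)})^{-1}$.

\section{Exponentiation by a pseudo double category}
\label{exponential}

Fix a virtual double category $\X$.

\begin{definition}
\label{data}
The data of $\X^\A$ are as follows.
\begin{enumerate}
\item An object is a functor $F\colon\A_0\to\X_0$.
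\item A loose morphism $M\colon F\lto G$ is a functor $M\colon\A_1\to\X_1$ that acts as $F$ on left ends and sides, and as $G$ on right ends and sides. A chain $\vec M$ of length $n\ge0$ therefore determines a functor $\vec M\colon\A_n\to\X_n$.
\item Let $\vec M$ be a chain and $N$ a short chain. A short row $\xi\colon\vec M\to N$ is a function that sends each short row $\alpha\colon\vec p\to q$ of $\A$, where $\vec p$ and $q$ have the lengths of $\vec M$ and $N$, to a short row $\xi(\alpha)\colon\vec M\vec p\to Nq$ of $\X$. It must satisfy
\begin{equation}
\label{nat}\tag{N}
\xi(u;\alpha;v)=\vec M(u);\xi(\alpha);N(v)\qquad\text{for all unary rows $u$ and $v$.}
\end{equation}
When $N$ is an object, this defines the tight morphisms. When $N$ is a loose morphism, it defines the cells with given sides $\Phi$ and $\Phi'$, subject to the further requirement that $\xi(\alpha)$ have sides $\Phi(a)$ and $\Phi'(a')$ whenever $\alpha$ has sides $a$ and $a'$.
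\item The identity on a short chain $M$ is the function $u\mapsto M(u)$.
\end{enumerate}
\end{definition}

By the requirement on sides, a row $\zeta$ of $\X^\A$ acts cell by cell on the rows $R$ of $\A$ of the same shape, producing rows $\zeta(R)$ of $\X$. This action again satisfies \eqref{nat}.

\subsection{Composition}

The following lemma is the heart of the proof.

\begin{lemma}
\label{composition}
Let $\zeta\colon\vec L\to\vec M$ be a row of $\X^\A$, and let $\xi\colon\vec M\to N$ be a short row. There is a unique short row $\zeta;\xi\colon\vec L\to N$, having as sides the composites of those of $\zeta$ and $\xi$, such that
\begin{equation}
\label{eval}\tag{E}
(\zeta;\xi)(R;\alpha)=\zeta(R);\xi(\alpha)
\end{equation}
for all composable $R$ and $\alpha$ in $\A$ with the shapes of $\zeta$ and $\xi$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the shape of $\zeta$. By Lemma~\ref{factor}(1), every argument $\gamma$ of the desired function has the form $R;\alpha$, which gives uniqueness. For existence, we show that $\zeta(R);\xi(\alpha)$ depends only on $\gamma$. Let $\vec p$ be the source of $\gamma$, and write $R=\kappa^\sigma_{\vec p};u$ by Lemma~\ref{factor}(2). Using \eqref{nat} twice,
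\[
\zeta(R);\xi(\alpha)=\zeta(\kappa^\sigma_{\vec p});\vec M(u);\xi(\alpha)=\zeta(\kappa^\sigma_{\vec p});\xi(u;\alpha),
\]
and $u;\alpha$ is the unique factor of $\gamma$ through $\kappa^\sigma_{\vec p}$. So \eqref{eval} defines a function. It satisfies \eqref{nat} because $\zeta$ and $\xi$ do, and $u;(R;\alpha);v=(u;R);(\alpha;v)$.

This settles the case in which $\xi$ is a tight morphism. When $\xi$ is a cell, it remains to check the sides. If $\zeta,\xi,R,\alpha$ have left sides $\Phi,\Psi,a,b$, then $\zeta(R);\xi(\alpha)$ has left side $\Phi(a);\Psi(b)=(\Phi;\Psi)(a;b)$, as required. The same applies on the right.
\end{proof}

\begin{proposition}
\label{vdc}
With this composition, $\X^\A$ is a virtual double category, and the assignments $(M,p)\mapsto Mp$ and $(\xi,\alpha)\mapsto\xi(\alpha)$ define a functor $\ev\colon\X^\A\times\A\to\X$.
\end{proposition}

\begin{proof}
The unit laws follow by applying \eqref{eval} to $1;\alpha$ and $\alpha;1$. Applied piece by piece, \eqref{eval} holds also when $\xi$ is an arbitrary row. Now let $\zeta,\zeta',\xi$ be composable, with $\xi$ short. By two applications of Lemma~\ref{factor}(1), every argument of their composite can be written as $R;R';\alpha$, with the respective shapes. Both $(\zeta;\zeta');\xi$ and $\zeta;(\zeta';\xi)$ send this to $\zeta(R);\zeta'(R');\xi(\alpha)$, so composition is associative. Finally, $\ev$ preserves boundaries and identities by Definition~\ref{data}, and composites by \eqref{eval}.
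\end{proof}

\subsection{Components}

A row $\zeta$ of $\X^\A$ of shape $\sigma$ has \emph{components} $\zeta_{\vec p}:=\zeta(\kappa^\sigma_{\vec p})$. In particular, $\Phi_A=\Phi(1_A)$ for a tight morphism, and $\xi_{\vec p}=\xi(\kappa_{\vec p})$ for a cell. The components of any other row are obtained from these by juxtaposition.

\begin{definition}
Let $\vec M$ be a chain of length $n$ in $\X^\A$, let $N$ be a loose morphism, and let $\Phi$ and $\Phi'$ be natural transformations from the ends of $\vec M$ to those of $N$. A \emph{natural family} $\vec M\tto N$ with sides $\Phi$ and $\Phi'$ comprises a cell $\xi_{\vec p}\colon\vec M\vec p\tto N({\odot}\vec p)$ in $\X$ for each $\vec p\in\A_n$, whose sides are the components of $\Phi$ and $\Phi'$ at the ends of $\vec p$, such that
\[
\vec M(u);\xi_{\vec q}=\xi_{\vec p};N({\odot}u)\qquad\text{for each }u\colon\vec p\to\vec q\text{ in }\A_n.
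\]
It is \emph{globular} if $\Phi$ and $\Phi'$ are identities.
\end{definition}

Part (1) of the next lemma is a Yoneda reduction, as in~\cite[\S2.9]{Pis14}. It recovers the description of the cells of $\X^\A$ given in~\cite{Ark25}.

\begin{lemma}
\label{components}
\leavevmode
\begin{enumerate}
\item Taking components is a bijection from the tight morphisms of $\X^\A$ to natural transformations, and from the cells of $\X^\A$ to natural families.
\item Identities have identity components, and tight morphisms compose componentwise. For a row $\zeta$ of shape $\sigma$ and a composable cell $\xi$ with target $N$,
\begin{equation}
\label{comp}\tag{C}
(\zeta;\xi)_{\vec p}=\zeta_{\vec p};\xi_{\odot^\sigma\vec p};N(c^\sigma_{\vec p}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applying a cell $\xi$ to the equation $u;\kappa_{\vec q}=\kappa_{\vec p};{\odot}u$ shows that its components are natural. Conversely, take a natural family. Each cell of $\A$ is uniquely of the form $\kappa_{\vec q};v$, and \eqref{nat} forces the definition $\xi(\kappa_{\vec q};v):=\xi_{\vec q};N(v)$. This does satisfy \eqref{nat}, since $u;\kappa_{\vec q};v;v'=\kappa_{\vec p};{\odot}u;v;v'$ is sent to
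\[
\xi_{\vec p};N({\odot}u);N(v);N(v')=\vec M(u);\xi(\kappa_{\vec q};v);N(v').
\]
The same argument, with $\kappa=1$ and ${\odot}u=u$, applies to tight morphisms $\Phi\colon F\to G$ and gives $\Phi(a)=\Phi_A;G(a)$. This formula also shows that the cell just defined has the required sides.

(2) The claims about identities and tight morphisms are immediate from Definition~\ref{data}(4) and \eqref{eval}. For \eqref{comp}, apply $\zeta;\xi$ to \eqref{coherence}, and use \eqref{eval} and \eqref{nat}.
\end{proof}

\subsection{The universal property}

\begin{theorem}
\label{exponentiable}
For every virtual double category $\W$, the functor
\[
\ev\circ({-}\times\A)\colon\VDbl(\W,\X^\A)\to\VDbl(\W\times\A,\X)
\]
is an isomorphism of categories. Hence $\X^\A$ is the exponential in the 2-category $\VDbl$.
\end{theorem}

\begin{proof}
Let $H\colon\W\times\A\to\X$ be a functor. A preimage $\hat H$ must satisfy
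\[
\hat H(\omega)(\alpha)=H(\omega,\alpha),\qquad\hat H(w)(u)=H(1_w,u)
\]
for short rows $\omega$ and short chains $w$ of $\W$, so there is at most one. These formulae do define data of $\X^\A$, because $H$ is a functor; in particular, \eqref{nat} follows from $(\omega,u;\alpha;v)=(1,u);(\omega,\alpha);(1,v)$. The resulting $\hat H$ preserves boundaries and identities by construction. It preserves composites because, by \eqref{eval},
\[
\hat H(S;\omega)(R;\alpha)=H(S,R);H(\omega,\alpha)=\bigl(\hat H(S);\hat H(\omega)\bigr)(R;\alpha).
\]

Now let $K\colon\W\times\A\to\X$ be a second functor. Consider families of unary rows $\theta_w\colon\hat Hw\to\hat Kw$, indexed by short chains and having compatible sides. By Lemma~\ref{components}(1), setting $\tau_{(w,p)}:=\theta_w(1_p)$ puts these in bijection with the families $\tau_{(w,p)}\colon H(w,p)\to K(w,p)$ that have compatible sides and are natural with respect to the rows $(1_w,u)$. For short rows $\omega\colon\vec w\to w'$ and $\alpha\colon\vec p\to q$ of the same shape, \eqref{eval} applied to $\alpha;1$ and $1;\alpha$ gives
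\[
\bigl(\hat H(\omega);\theta_{w'}\bigr)(\alpha)=H(\omega,\alpha);\tau_{(w',q)},
\qquad
\bigl(\theta_{\vec w};\hat K(\omega)\bigr)(\alpha)=\tau_{(\vec w,\vec p)};K(\omega,\alpha).
\]
So $\theta$ is a transformation if and only if $\tau$ is. Since $\tau=\ev\circ(\theta\times\A)$, the functor is bijective on morphisms.
\end{proof}

\section{Lax functors and loose monads}
\label{lax}

We now recall the two constructions to be compared. Their axioms are collected in Table~\ref{axioms}.

\begin{definition}[{\cite[\S5.3]{Lei04}, \cite{CS10}, \cite[\S4]{Ark25}}]
\label{mod}
For a virtual double category $\Y$, the virtual double category $\Mod(\Y)$ has the following data, subject to the axioms in the left-hand column of Table~\ref{axioms}.
\begin{enumerate}
\item An object, or \emph{loose monad}, is an object $|F|$ of $\Y$ with a loose morphism $F\colon|F|\lto|F|$, a globular cell $\mu\colon(F,F)\tto F$, and a globular nullary cell $\eta$ with target $F$.
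\item A tight morphism $f\colon F\to G$ is a tight morphism $|f|\colon|F|\to|G|$ with a cell $f\colon F\tto G$, both of whose sides are $|f|$.
\item A loose morphism $M\colon F\lto G$ is a loose morphism $M\colon|F|\lto|G|$ with globular cells $\lambda\colon(F,M)\tto M$ and $\rho\colon(M,G)\tto M$.
\item A cell $(M_1,\ldots,M_n)\tto N$ with sides $f$ and $g$ is a cell $\xi\colon(M_1,\ldots,M_n)\tto N$ of $\Y$ with sides $|f|$ and $|g|$.
\end{enumerate}
Identities and composites are those of $\Y$.
\end{definition}

Several of Par\'e's axioms compare cells whose targets are bracketed differently. For cells $x$ and $y$ of $\X$ with targets $N({\odot}{\odot^\sigma}\vec p)$ and $N({\odot}{\odot^{\sigma'}}\vec p)$, we write
\[
x\doteq y\qquad\text{for}\qquad x;N(c^\sigma_{\vec p})=y;N(c^{\sigma'}_{\vec p}).
\]
In other words, $x$ and $y$ agree once the image under $N$ of the coherence isomorphism between the two bracketings is inserted. The shapes $\sigma$ and $\sigma'$ are those of the rows with which the expressions for $x$ and $y$ begin.

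\begin{definition}[{\cite[Definitions~3.2 and~4.2, Theorem~4.3]{Par11}}]
\label{pare}
The data of $\Lax(\A,\X)$ are as follows, subject to the axioms in the right-hand column of Table~\ref{axioms}.
\begin{enumerate}
\item A \emph{lax functor} comprises a functor $|F|\colon\A_0\to\X_0$, a functor $F\colon\A_1\to\X_1$ acting as $|F|$ on ends and sides, and globular natural families of binary cells $\mu_{p,q}\colon(Fp,Fq)\tto F(p\odot q)$ and nullary cells $\eta_A\colon|F|A\tto F(I_A)$.
\item A \emph{transformation} $f\colon F\to G$ comprises a natural transformation $|f|\colon|F|\tto|G|$ and a natural family $f_p\colon Fp\tto Gp$, both of whose sides are $|f|$.
\item A \emph{module} $M\colon F\lto G$ comprises a functor $M\colon\A_1\to\X_1$, acting as $|F|$ on the left and as $|G|$ on the right, and globular natural families
\[
\lambda_{p,q}\colon(Fp,Mq)\tto M(p\odot q),\qquad\rho_{p,q}\colon(Mp,Gq)\tto M(p\odot q).
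\]
\item A \emph{multimodulation} $(M_1,\ldots,M_n)\tto N$ with sides $f$ and $g$ is a natural family
\[
\xi_{\vec p}\colon(M_1p_1,\ldots,M_np_n)\tto N({\odot}\vec p)
\]
with sides $|f|$ and $|g|$.
\end{enumerate}
Identities have identity components, and transformations compose componentwise. Multimodulations compose by pasting components and then rebracketing: the composite of $(\xi^1,\ldots,\xi^m)$, of shape $\sigma$, with $\xi$ has components
\begin{equation}
\label{pasting}
(\xi^1_{\vec p^{\,1}},\ldots,\xi^m_{\vec p^{\,m}});\xi_{\odot\vec p^{\,1},\ldots,\odot\vec p^{\,m}};N(c^\sigma_{\vec p}).
\end{equation}
When $m=0$, the empty row is a transformation $f$, and \eqref{pasting} reads $|f|_A;\xi_A$.
\end{definition}

Par\'e takes $\X$ to be a pseudo double category, so that a cell out of a chain is a cell out of its composite. As in~\cite{Ark25}, we allow $\X$ to be virtual. Par\'e leaves the composition \eqref{pasting} implicit (cf.~\cite[\S10]{LP24}). We shall not need to know in advance that it is well defined or associative.

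\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
 & $\Mod(\Y)$ & $\Lax(\A,\X)$\\
\midrule
(1) & $(\mu,1);\mu=(1,\mu);\mu$
    & $(\mu_{p,q},1);\mu_{p\odot q,r}\doteq(1,\mu_{q,r});\mu_{p,q\odot r}$\\
    & $(\eta,1);\mu=1=(1,\eta);\mu$
    & $(\eta_A,1);\mu_{I_A,q}\doteq1_{Fq}\doteq(1,\eta_B);\mu_{q,I_B}$\\
\midrule
(2) & $\mu;f=(f,f);\mu$
    & $\mu_{p,q};f_{p\odot q}=(f_p,f_q);\mu_{p,q}$\\
    & $\eta;f=|f|;\eta$
    & $\eta_A;f_{I_A}=|f|_A;\eta_A$\\
\midrule
(3) & $(\mu,1);\lambda=(1,\lambda);\lambda$
    & $(\mu_{p,q},1);\lambda_{p\odot q,r}\doteq(1,\lambda_{q,r});\lambda_{p,q\odot r}$\\
    & $(\lambda,1);\rho=(1,\rho);\lambda$
    & $(\lambda_{p,q},1);\rho_{p\odot q,r}\doteq(1,\rho_{q,r});\lambda_{p,q\odot r}$\\
    & $(\rho,1);\rho=(1,\mu);\rho$
    & $(\rho_{p,q},1);\rho_{p\odot q,r}\doteq(1,\mu_{q,r});\rho_{p,q\odot r}$\\
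    & $(\eta,1);\lambda=1=(1,\eta);\rho$
    & $(\eta_A,1);\lambda_{I_A,q}\doteq1_{Mq}\doteq(1,\eta_B);\rho_{q,I_B}$\\
\midrule
(4), $n=0$ & $(f,\xi);\lambda=(\xi,g);\rho$
    & $(f_q,\xi_B);\lambda_{q,I_B}\doteq(\xi_A,g_q);\rho_{I_A,q}$\\
(4), $n\ge1$ & $(\lambda,\ldots);\xi=(f,\xi);\lambda$
    & $(\lambda_{q,p_1},\ldots);\xi_{q\odot p_1,p_2,\ldots,p_n}\doteq(f_q,\xi_{\vec p});\lambda_{q,\odot\vec p}$\\
    & $(\ldots,\rho);\xi=(\xi,g);\rho$
    & $(\ldots,\rho_{p_n,q});\xi_{p_1,\ldots,p_{n-1},p_n\odot q}\doteq(\xi_{\vec p},g_q);\rho_{\odot\vec p,q}$\\
    & $(\ldots,\rho,1,\ldots);\xi$
    & $(\ldots,\rho_{p_i,q},1,\ldots);\xi_{\ldots,p_i\odot q,p_{i+1},\ldots}$\\
    & $\qquad=(\ldots,1,\lambda,\ldots);\xi$
    & $\qquad\doteq(\ldots,1,\lambda_{q,p_{i+1}},\ldots);\xi_{\ldots,p_i,q\odot p_{i+1},\ldots}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The axioms for items (1)--(4) of Definitions~\ref{mod} and~\ref{pare}. Dots in a row stand for identity cells. In the last axiom, the displayed cells occupy positions $i$ and $i+1$, for $1\le i<n$. The axioms on the right are imposed for all indices that form a chain, with $q\colon A\lto B$.}
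\label{axioms}
\end{table}

\begin{theorem}
\label{main}
Let $\A$ be a pseudo double category and let $\X$ be a virtual double category. Taking components is an isomorphism of virtual double categories $\Mod(\X^\A)\cong\Lax(\A,\X)$.
\end{theorem}

\begin{proof}
Put $\Y=\X^\A$. By Definition~\ref{data} and Lemma~\ref{components}(1), taking components is a boundary-preserving bijection between the data in each item of Definition~\ref{mod} and the data in the same item of Definition~\ref{pare}.

Each axiom on the left of Table~\ref{axioms} has the form $\zeta;\xi=\zeta';\xi'$, if we read $1$ as $1;1$. Let $\sigma$ and $\sigma'$ be the shapes of $\zeta$ and $\zeta'$. Parallel cells of $\X^\A$ are equal exactly when their components are equal. By \eqref{comp}, the axiom therefore holds if and only if
\[
\zeta_{\vec p};\xi_{\odot^\sigma\vec p}\doteq\zeta'_{\vec p};\xi'_{\odot^{\sigma'}\vec p}\qquad\text{for every chain $\vec p$ of the appropriate length.}
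\]
This is the axiom written next to it on the right. For instance, the first axiom in (4) has $\sigma=(1,0)$ and $\sigma'=(0,1)$, and at $q\colon A\lto B$ we have $\odot^\sigma q=(q,I_B)$ and $\odot^{\sigma'}q=(I_A,q)$. In (2), the shapes are $(2)$, $(1,1)$, $(0)$ and the empty shape. For these, $c^\sigma$ is an identity by \eqref{coherence}, so that $\doteq$ is equality.

We thus have bijections on objects, tight morphisms, loose morphisms and cells. They preserve identities and composites by Lemma~\ref{components}(2), since \eqref{pasting} is precisely \eqref{comp}.
\end{proof}

Together, Theorems~\ref{exponentiable} and~\ref{main} establish the theorem stated in the introduction.

\begin{remark}
The argument also proves that $\Lax(\A,\X)$ is a virtual double category~\cite[Theorem~4.3]{Par11}: the composites \eqref{pasting} are multimodulations, and their composition is associative and unital, because the same is true in $\Mod(\X^\A)$. At no point was it necessary to compare two composites of coherence isomorphisms.
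\end{remark}

\end{document}
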